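\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\bj{\mathbf j}

\begin{document}

\title[On $q$-Gamma and $q$-zeta values at rational points]
{On the irrationality of $q$-Gamma and $q$-zeta values at rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<q<1$ be any algebraic number. We show that the $q$-Gamma value $\Gamma_q(x)$ and, in every weight $s\ge1$, the $q$-Hurwitz zeta value
$$\zeta_q(s,x)=\sum_{n=0}^\infty\frac{q^{n+x}}{(1-q^{n+x})^s}$$
are irrational for almost all rational $x\in(0,1)$. More strongly, almost all $m$-tuples of such values with $x\in\frac1N\Z$ satisfy no algebraic relation of degree at most $N^{c}$ over $\Q(q^{1/N})$, where $c=c(m)>0$. For almost all $x$, at least a third of the numbers $\zeta_q(1,x),\ldots,\zeta_q(k,x)$ are independent in the same sense. These results come from a theorem on first-order $q$-difference equations at torsion points, which also covers partial theta series, a universal mock theta function and a $q$-analogue of the shifted Leibniz series.
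\end{abstract}

\maketitle

\section{Introduction}
Throughout, $q$ is a complex algebraic number with $0<|q|<1$, and $(z;q)_\infty=\prod_{n\ge0}(1-zq^n)$. For real $q\in(0,1)$, $x>0$ and $s=1,2,\ldots$, put
$$\Gamma_q(x)=(1-q)^{1-x}\frac{(q;q)_\infty}{(q^x;q)_\infty}
\quad\text{and}\quad
\zeta_q(s,x)=\sum_{n=0}^\infty\frac{q^{n+x}}{(1-q^{n+x})^s}.$$
As $q\to1$, the first tends to $\Gamma(x)$, and $(1-q)^s\zeta_q(s,x)$ tends to the Hurwitz zeta value $\zeta(s,x)$ if $s\ge2$.

The $q$-analogues of series for $\pi$ and $\pi^2$ lead to these functions at $x=1/2$. For instance, Hou, Krattenthaler and Sun \cite{HKS} proved an identity that can be written as
\begin{equation}\label{Leib}
\sum_{n=0}^\infty\frac{(-1)^nq^{n(n+3)/2}}{1-q^{2n+1}}
=\frac{\Gamma_{q^2}(1/2)\,\Gamma_{q^8}(1/2)}{\sqrt{(1-q^2)(1-q^8)}}.
\end{equation}
Their two $q$-analogues of a Zeilberger-type series for $\pi^2$ have the sums $\zeta_{q^2}(2,1/2)/(2q)$ and $\Gamma_{q^2}(1/2)^4/(1+q)^2$. Up to algebraic factors, all three numbers are values of quasimodular forms, so they are transcendental by Nesterenko's theorem \cite{Nes}.

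At a general rational point, modularity controls only the combinations that occur in the reflection formulas, such as $\Gamma_q(x)\Gamma_q(1-x)$. Thus Nesterenko's theorem leaves open the possibility that half of the values $\Gamma_q(x)$ are rational.

The non-modular results rest on Pad\'e-type approximations. B\'ezivin \cite{Bez}, Borwein \cite{Bor}, and Bundschuh and V\"a\"an\"anen \cite{BV} treated $(z;q)_\infty$ and Lambert series of weight one; see also \cite{Zud,KY}. These methods require $1/q$ to be an integer, or to satisfy a similar condition in the field generated by $q$ and $z$. Such a condition fails for $z=q^{1/N}$ with $N$ large, because the conjugates of $z$ over $\Q(q)$ all have the same modulus. In high weight, Krattenthaler, Rivoal and Zudilin \cite{KRZ} showed for integral $1/q$ that the odd $q$-zeta values of weight at most $k$ span a space of dimension $\gg\sqrt k$; see also Jouhet and Mosaki \cite{JM}.

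Here we treat almost all rational points, in every weight and for every algebraic $q$. Three definitions are needed.

Let $K\subset\C$ be a number field, $\theta\in\C^m$ and $d\ge1$ an integer. We call the coordinates of $\theta$ \emph{$d$-independent over $K$} if no nonzero polynomial over $K$ of total degree at most $d$ vanishes at $\theta$. We call $y\in\C$ \emph{$d$-algebraic over $(K;\theta)$} if there is $P\in K[X_1,\ldots,X_m,Y]$ of total degree at most $d$ such that $P(\theta,Y)$ is a nonzero polynomial with the root $y$. There is no restriction on the heights of these polynomials.

Let $\E=\C^*/q^{\Z}$. We identify a class in $\E$ with its representative in the annulus $|q|<|z|\le1$. If $H$ is a subgroup of $\E$ of order $N$ and $K_0$ is a number field containing $q$, then $K_0(H)$ has degree at most $N$ over $K_0$, since the $K_0$-span of $H$ is a ring. The main examples are the $N$-th roots of unity and $H=\{1,q^{1/N},\ldots,q^{(N-1)/N}\}$.

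Finally, let $f_1,\ldots,f_k$ be meromorphic on $\C^*$ and satisfy
\begin{equation}\label{eq}
f_i(qz)=a(z)f_i(z)+b_i(z),\qquad a,b_i\in K_0(z),\quad a\ne0.
\end{equation}
We call this system \emph{admissible} in each of the following cases.
\begin{itemize}
\item[(I)] $k=1$, $b_1=0$, $f_1\ne0$, and the divisor of $a$ on $\C^*$ has nonzero image on $\E$.
\item[(II)] $a$ is constant, and there is $z_0\in\C^*$ such that every nontrivial $\C$-linear combination of the $b_i$ has a pole at $z_0$ and no other pole in $z_0q^{\Z}$.
\item[(III)] $k=1$, $a(z)$ is a constant multiple of $z^\ell$ with $\ell\ne0$, and \eqref{eq} has no solution in $\C(z)$.
\end{itemize}

Our general result is as follows.

\begin{theo}\label{Th1}
Let $f_1,\ldots,f_k$ be admissible. Let $m\ge0$ and $0\le e<k/3$ be integers, and put $r=3m+2$. Let $H$ be a subgroup of $\E$ of order $N$, and let $K=K_0(H)$, $\theta\in\C^m$ and $d\ge1$. Call $\alpha\in H$ exceptional if, for some $\eta\in\C^e$, the values $f_1(\alpha),\ldots,f_k(\alpha)$ are all finite and $d$-algebraic over $(K;\theta,\eta)$. Then the number of exceptional points is
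$$O\big(d^{4k}N^{1-1/(r(rk+2))}\big),$$
where the implied constant depends only on $q$, $K_0$, $f_1,\ldots,f_k$ and $m$.
\end{theo}

The numbers $\theta$ are arbitrary. They may include $\pi$, $\log q$ and the values of the Eisenstein series at $q$.

\begin{theo}\label{Th2}
Let $0<q<1$ be algebraic. Put $K_N=\Q(q^{1/N})$ and $X_N=\{1/N,\ldots,(N-1)/N\}$. The following bounds hold uniformly in $N\ge2$ and $d\ge1$.

{\rm (i)} For fixed $s\ge1$, the number $\zeta_q(s,x)$ is algebraic of degree at most $d$ over $K_N$ for only $O(d^4N^{7/8})$ points $x\in X_N$. For $\Gamma_q(x)$ the same holds with $O(d^4N^{34/35})$.

{\rm (ii)} Fix functions $\phi_1,\ldots,\phi_m$, each of which is $\Gamma_q$ or one of the $\zeta_q(s,\cdot)$. Then $\phi_1(x_1),\ldots,\phi_m(x_m)$ are $d$-independent over $K_N$ for all but
$$O\big(d^4N^{m-1/((3m+2)(3m+4))}\big)$$
tuples $(x_1,\ldots,x_m)\in X_N^m$.

{\rm (iii)} Fix $k\ge1$. For all but $O(d^{4k}N^{1-1/(4k+4)})$ points $x\in X_N$, at least $k/3$ of the numbers $\zeta_q(1,x),\ldots,\zeta_q(k,x)$ are $d$-independent over $K_N$.
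\end{theo}

In each part the exceptions have density zero even when $d$ is a small power of $N$. Already for $d=1$, part (iii) says that a positive proportion of the weights give linearly independent values at almost every rational point.

Theorem~\ref{Th1} also applies to series with quadratic exponents. Consider
$$L(z)=\sum_{n=0}^\infty\frac{(-z)^nq^{n(n+3)/2}}{1-z^2q^{2n+1}},\qquad
\Theta(z)=\sum_{n=0}^\infty q^{n(n-1)/2}z^n$$
and
$$g_3(z)=\frac1{(q;q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{3n(n+1)/2}}{1-zq^n}.$$
Here $L(1)$ is the series \eqref{Leib}, and $L(q^x)$ is a $q$-analogue of $\sum_{n\ge0}(-1)^n/(2n+2x+1)$. The function $\Theta$ is the partial theta function, and $g_3$ is a universal mock theta function (cf.\ \cite{Hic}).

\begin{theo}\label{Th3}
Each of $L$, $\Theta$ and $g_3$ is admissible with $K_0=\Q(q)$. In particular, for each of them only $O(d^4N^{7/8})$ of the values at the $N$-th roots of unity are algebraic of degree at most $d$ over $\Q(q,e^{2\pi i/N})$.
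\end{theo}

These theorems fall short of what one expects. They do not prove transcendence, since $d$ is bounded by a power of $N$. They also say nothing about a prescribed value such as $\Gamma_q(1/3)$ or $\zeta_q(5,1)$.

The proof follows Schneider's method (see \cite{Lang}), in the form given to it by Laurent's interpolation determinants \cite{Lau}. A theorem of Schneider--Lang type bounds the number of exceptional points by a multiple of $[K:\Q]$. That is useless here, as $[K:\Q]$ is in general comparable to $N$. Our main step, Lemma~\ref{count}, gives a bound that is \emph{sublinear} in $[K:\Q]$. It exploits the fact that the analytic gain per point is quadratic in the number of $q$-orbits, together with the many translates of the $f_i$ that a dense exceptional set supplies. The zero estimate is a simple case of Shidlovskii's lemma for $q$-difference equations (cf.\ \cite{AMV}), and Lemma~\ref{stable} is a standard argument from difference algebra (cf.\ \cite{HS}). Transcendental parameters are handled by Minkowski's theorem, as in the proof of Nesterenko's linear independence criterion by Fischler and Zudilin \cite{FZ}.

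Sections~\ref{sec2}, \ref{sec3} and \ref{sec4} contain the proofs of Theorems~\ref{Th1}, \ref{Th2} and \ref{Th3}, in that order.

\section{Proof of Theorem~\ref{Th1}}\label{sec2}

Fix an admissible system and an integer $r\ge1$. In this section the letters $C,C_1,C_2$ and all implied constants denote positive numbers depending only on $q$, $K_0$, $f_1,\ldots,f_k$ and $r$. The value of $C$ may change from line to line.

Let $S\subset\E$ consist of the classes of the zeros and poles of $a$ in $\C^*$, the poles of the $b_i$ and $f_i$ in $\C^*$, and, in case (I), the zeros of $f_1$. This set is finite. Indeed, on an orbit that avoids the zeros and poles of $a$ and the poles of the $b_i$, a pole of $f_i$ propagates along the whole orbit by \eqref{eq}. The same holds for a zero in case (I). The compact annulus $|q|\le|z|\le1$ contains only finitely many such points.

\begin{lemma}\label{growth}
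There is a holomorphic function $h$ on $\C^*$, with no zeros outside the orbits in $S$, such that the $hf_i$ are holomorphic on $\C^*$,
$$|h(z)|,\ |h(z)f_i(z)|\le\exp\big(C(1+\log^2|z|)\big),$$
and $|h(q^tz)|\ge e^{-Ct}|h(z)|$ for $0<|z|\le1$ and $t=0,1,2,\ldots$.
\end{lemma}

\begin{proof}
The pole orders of $f_i$ at $z$ and $qz$ agree for all but finitely many $z$. Hence all pole orders are at most some integer $p$. The function $\vartheta(z)=(z;q)_\infty(q/z;q)_\infty$ has simple zeros at the points of $q^{\Z}$ and no others, and $\vartheta(qz)=-\vartheta(z)/z$. Put $h(z)=\prod_{\gamma\in S}\vartheta(z/\gamma)^p$. All the assertions except the upper bound are now clear.

Choose $\varrho>0$ such that none of the circles $|z|=\varrho|q|^t$ $(t\in\Z)$ meets an orbit in $S$. The vector $(hf_i,h)$ satisfies a linear $q$-difference system. On the $t$-th circle, the matrix of this system and its inverse have entries of size at most $e^{C(1+|t|)}$. By induction on $|t|$, the vector has size at most $e^{C(1+t^2)}$ on that circle. The maximum principle completes the proof.
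\end{proof}

Let $S'\subset\E$ be the finite set consisting of $1$, the quotients of two elements of $S$, and, in case (III), the classes $\gamma$ with $\gamma^\ell=1$ in $\E$. Call torsion points $\beta_1,\ldots,\beta_r\in\E$ \emph{separated} if $\beta_p/\beta_{p'}\notin S'$ for $p\ne p'$.

Fix separated points, and fix $c_1,\ldots,c_r\in\C^*$, subject to $c_p=1$ in cases (II) and (III). Put $R=rk$, and list the functions $c_pf_i(\beta_pz)$ as $F_1,\ldots,F_R$. They satisfy
$$F_i(qz)=A_i(z)F_i(z)+B_i(z),$$
where $A_i$ and $B_i$ are the corresponding translates of the coefficients in \eqref{eq}. Let $\sigma$ be the $\C$-automorphism of $\C(z)[Y_1,\ldots,Y_R]$ given by
$$\sigma(z)=qz,\qquad \sigma(Y_i)=A_i(z)Y_i+B_i(z).$$
Then $(\sigma P)(z,F(z))=P(qz,F(qz))$.

The following observation will be used twice.
\begin{itemize}
\item[$(*)$] If $y\in\C(z)$ and $a$ is a nonzero monomial, then in each $q$-orbit in $\C^*$ the function $y(qz)-a(z)y(z)$ has either no pole or at least two distinct poles.
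\end{itemize}
To see this, suppose that $y$ has poles in the orbit, and let $z_1$ and $z_2$ be those of smallest and largest modulus. Then $z_1$ and $z_2/q$ are poles of the difference.

\begin{lemma}\label{stable}
Every nonzero $\sigma$-stable $\C(z)$-subspace of $\C(z)[Y_1,\ldots,Y_R]$ contains a monomial in the $Y_i$. In cases {\rm(II)} and {\rm(III)} it contains $1$.
\end{lemma}

\begin{proof}
Take a monic element $P$ of the subspace whose leading monomial is minimal in the graded lexicographic order. As $\sigma$ preserves leading monomials, we have $\sigma P=\chi P$ with $\chi\in\C(z)^*$.

Consider case (I), and let $Y^{\bj}$ be the leading monomial. If $u(z)Y^{\bj'}$ is a nonzero term of $P$, then $\prod_iA_i^{j_i-j_i'}=u(qz)/u(z)$. The right-hand side has zero divisor on $\E$. The divisors of the $A_i$ on $\E$ are nonzero and have disjoint supports. Hence $\bj'=\bj$ and $P=Y^{\bj}$.

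In the other cases, suppose that $P\ne1$. Since $\partial_{Y_i}\sigma=A_i\sigma\partial_{Y_i}$, repeated differentiation yields a polynomial $P_1=\sum_iu_iY_i-y$ of degree one such that $\sigma P_1$ is proportional to $P_1$. After renumbering and scaling we may assume that $u_1=1$. Then $\sigma P_1=A_1P_1$, that is,
$$A_i(z)u_i(qz)=A_1(z)u_i(z),\qquad \sum_iu_i(qz)B_i(z)=y(qz)-A_1(z)y(z).$$

In case (II) the $u_i$ are therefore constants. If $F_1$ comes from $\beta_p$, then $\sum_iu_iB_i$ has exactly one pole in the orbit of $z_0/\beta_p$, because the other translates have no pole there. This contradicts $(*)$.

In case (III), if $u_i\ne0$, then the lowest term of its Laurent expansion at $0$ shows that the constant $A_1/A_i$ lies in $q^{\Z}$. By separation this forces $i=1$. So a translate of $y$ is a rational solution of \eqref{eq}, which is again a contradiction.
\end{proof}

Below, $\|\cdot\|$ is the maximum norm.

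\begin{lemma}\label{Mink}
Let $K\subset\C$ be a non-real number field, and let $v_0$ be the place given by this embedding. Suppose that the coordinates of a nonzero vector $\xi\in\C^J$ span a $K$-space of dimension at most $\delta$. Then, for all large $X$, there are $y\in K^J$ and $\tau\in\C$ such that
$$|\tau|\le e^X,\qquad \|y-\tau\xi\|\le e^{-X/\delta},\qquad \|y\|_v\le1\quad\text{for all places } v\ne v_0,$$
and such that $y_j\ne0$ whenever $\xi_j\ne0$.
\end{lemma}

\begin{proof}
There is a subspace $V\subset K^J$ of dimension $\delta'\le\delta$ whose complex span contains $\xi$. Write this span as $\C\xi\oplus V'$. Consider the following symmetric convex body in $V\otimes_\Q\mathbb R$. At $v_0$ it consists of the vectors $\tau\xi+\xi'$ with $|\tau|\le e^X$, $\xi'\in V'$ and $\|\xi'\|\le e^{-X/\delta}$. At the other archimedean places it is the unit ball.

Its volume is proportional to $e^{2X(1-(\delta'-1)/\delta)}$, which tends to infinity. By Minkowski's theorem, for large $X$ it contains a nonzero $y\in V\cap\mathcal O_K^J$. The product formula gives $\|y\|\ge1$, so $|\tau|\ge1/(2\|\xi\|)$ for large $X$. The last assertion follows.
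\end{proof}

For the next two lemmas, let $K\supset K_0$ be a non-real number field of degree $\kappa$ over $\Q$ that contains the $\beta_p$. Let $\A\subset K$ be a set of $\rho\ge1$ torsion points of $\E$ such that $\alpha\beta_p\notin S$ for all $\alpha\in\A$ and all $p$.

\begin{lemma}\label{main}
Let $D$ and $\delta$ be positive integers with $D^R\ge32\delta$. Suppose that, for each $\alpha\in\A$, the numbers
$$F^{\bj}(\alpha)=F_1(\alpha)^{j_1}\cdots F_R(\alpha)^{j_R}\qquad(0\le j_i<D)$$
span a $K$-space of dimension at most $\delta$. Then
$$\rho^2\ll\kappa\,\delta^3D\,(D+\rho D^{-R}).$$
\end{lemma}

\begin{proof}
Let $T$ be an integer that is large in terms of all the data. Put
$$J=D^R,\qquad n=\lfloor\rho T/(2J)\rfloor,\qquad M=Jn,\qquad E=nT+DT^2.$$
Thus $\rho T/3\le M\le\rho T/2$ and $\log M\le E$. Our matrices have rows indexed by the pairs $(\alpha,t)$ with $\alpha\in\A$ and $0\le t<T$. Their $M$ columns are indexed by the monomials $z^uY^{\bj}$ with $0\le u<n$ and $0\le j_i<D$.

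\smallskip
\emph{Step 1: the analytic estimate.} We claim that there is $C_2$ such that each $w\times w$ minor $\mathcal D_w$ of the matrix $\big((q^t\alpha)^uF^{\bj}(q^t\alpha)\big)$ satisfies
\begin{equation}\label{an}
\log|\mathcal D_w|\le
\begin{cases}CwE&\text{for all } w,\\[2pt] CwE-w^3/(C_2D)&\text{if } w\ge8n.\end{cases}
\end{equation}

Let $W(z)=\prod_ph(\beta_pz)^{kD}$. By Lemma~\ref{growth}, we have $|W(q^t\alpha)|\ge e^{-CE}$ in every row. So it suffices to prove \eqref{an} with $WF^{\bj}$ in place of $F^{\bj}$. The function $WF^{\bj}$ is holomorphic on $\C^*$ and is bounded by $B\exp(C_1D\log^2|z|)$, where $B$ does not depend on $T$. By Cauchy's inequality on the circle $\log|z|=\nu/(2C_1D)$, its $\nu$-th Laurent coefficient has modulus at most $Be^{-\nu^2/(4C_1D)}$.

Put $\nu^*=\max(|\nu|-n,0)$. The coefficient of $z^\nu$ in each column function $z^uWF^{\bj}$ is then at most $Be^{-\nu^{*2}/(4C_1D)}$ in modulus. At our points we have $|z^\nu|\le|q|^{-T(n+\nu^*)}$. Completing the square gives
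$$|q|^{-T(n+\nu^*)}Be^{-\nu^{*2}/(4C_1D)}\le e^{CE-\nu^{*2}/(8C_1D)}.$$
By the Cauchy--Binet formula, the minor is therefore at most
$$w!^2e^{CwE}\sum_{\nu_1<\cdots<\nu_w}\exp\Big(-\frac1{8C_1D}\sum_{i=1}^w\nu_i^{*2}\Big).$$
Use half of the exponent to carry out the summation, noting that $\sum_{\nu\in\Z}e^{-\nu^{*2}/(16C_1D)}\le e^E$. This gives the bound
$$\exp\Big(CwE-\frac1{16C_1D}\min_{\nu_1<\cdots<\nu_w}\sum_{i=1}^w\nu_i^{*2}\Big).$$
If $w\ge8n$, then among any $w$ distinct integers at least $w/2-1\ge w/4$ satisfy $|\nu|\ge w/4$, and these have $\nu^*\ge w/8$. So the minimum is at least $w^3/256$, and \eqref{an} follows.

\smallskip
\emph{Step 2: a nonzero algebraic determinant.} Put
$$X=\frac{M^2}{32C_2\delta^2D}.$$
For each $\alpha\in\A$, apply Lemma~\ref{Mink} to $\xi_\alpha=(F^{\bj}(\alpha))_{\bj}$ to obtain $y_\alpha$ and $\tau_\alpha$. Regard $y_\alpha$ as the linear form that sends $Y^{\bj}$ to $y_{\alpha,\bj}$. If $P$ has degree less than $D$ in each $Y_i$ and its coefficients are regular on the orbit of $\alpha$, write
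$$\langle P\rangle_{\alpha,t}=y_\alpha\big((\sigma^tP)(\alpha,Y)\big).$$
The matrix $\mathcal M=\big(\langle z^uY^{\bj}\rangle_{\alpha,t}\big)$ has entries in $K$. We show that it has rank $M$.

Otherwise there is a nonzero $P=\sum_{\bj}P_{\bj}(z)Y^{\bj}$, with polynomials $P_{\bj}$ of degree less than $n$, such that $\langle P\rangle_{\alpha,t}=0$ in every row. The $\C(z)$-span of $P,\sigma P,\sigma^2P,\ldots$ has some dimension $J'\le J$, and it has the basis $P,\ldots,\sigma^{J'-1}P$. It contains a monomial $Y^{\bj}$ as in Lemma~\ref{stable}, with $\bj=\mathbf0$ in cases (II) and (III).

Choose a nonzero polynomial $\omega(z)$ and an integer $n_0$, both independent of $T$ and $P$, such that the coefficients of $\omega\sigma^iP$ $(i<J)$ are polynomials of degree at most $n+n_0$. By Cramer's rule,
$$\Delta(z)Y^{\bj}=\sum_{i<J'}U_i(z)\,\sigma^iP,$$
where $\Delta$ and the $U_i$ are polynomials, $\Delta\ne0$ and $\deg\Delta\le J(n+n_0)$. It follows that
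$$\Delta(q^t\alpha)\,\langle Y^{\bj}\rangle_{\alpha,t}=0\qquad(\alpha\in\A,\ 0\le t\le T-J).$$

The second factor is nonzero. In cases (II) and (III) it equals $y_{\alpha,\mathbf0}$. In case (I) it is a nonzero multiple of $y_{\alpha,\bj}$, and $F^{\bj}(\alpha)\ne0$. Either way the last assertion of Lemma~\ref{Mink} applies. Thus $\Delta$ has more than $\rho(T-J)$ zeros, while $\deg\Delta\le\rho T/2+Jn_0$. This is impossible for large $T$.

Let $\mathcal D\in K^*$ be a nonzero $M\times M$ minor of $\mathcal M$.

\smallskip
\emph{Step 3: a lower bound.} Write $\sigma^tY_i=A_{i,t}(z)Y_i+B_{i,t}(z)$. For a row $(\alpha,t)$ and a place $v$ of $K$ with local degree $n_v$, put
$$\Omega_v=\max(1,|q^t\alpha|_v)^n\prod_{i=1}^R\max\big(1,|A_{i,t}(\alpha)|_v,|B_{i,t}(\alpha)|_v\big)^D.$$
The coefficients of $(\sigma^t(z^uY^{\bj}))(\alpha,Y)$ are at most $\Omega_v$ at a finite place. At an archimedean place their absolute values sum to at most $2^{RD}\Omega_v$.

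The representative $\gamma$ of a torsion point satisfies $\gamma^N=q^j$ for some integers $0\le j<N$. So its absolute logarithmic Weil height is at most that of $q$. Hence the matrices
$\left(\begin{smallmatrix}A_i&B_i\\0&1\end{smallmatrix}\right)$
at the points $\alpha,q\alpha,\ldots,q^{t-1}\alpha$ have height $O(T)$. Their product has the first row $(A_{i,t}(\alpha),B_{i,t}(\alpha))$ and has height $O(T^2)$. Consequently
\begin{equation}\label{ht}
\sum_vn_v\log\Omega_v\le C\kappa E.
\end{equation}
Since $\|y_\alpha\|_v\le1$ for $v\ne v_0$, the product formula now yields
\begin{equation}\label{low}
\log|\mathcal D|\ge-C\kappa ME.
\end{equation}

\smallskip
\emph{Step 4: an upper bound.} Write $y_\alpha=\tau_\alpha\xi_\alpha+(y_\alpha-\tau_\alpha\xi_\alpha)$. This splits each row of $\mathcal M$ into $\tau_\alpha$ times a row of the matrix of Step~1, plus an error row. By \eqref{ht}, the entries of an error row are at most $e^{C\kappa E-X/\delta}$ in modulus.

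Expand $\mathcal D$ into $2^M$ determinants accordingly. In a determinant with $w$ rows of the first kind, use the Laplace expansion along these rows and apply \eqref{an}. We obtain
$$\log|\mathcal D|\le C\kappa ME-\frac{MX}\delta+\max_{0\le w\le M}\Big(2wX-\varepsilon_w\frac{w^3}{C_2D}\Big),$$
where $\varepsilon_w=1$ for $w\ge8n$ and $\varepsilon_w=0$ otherwise.

If $w<M/(4\delta)$, the expression in parentheses is at most $MX/(2\delta)$. If $w\ge M/(4\delta)$, then $w\ge8n$ because $J\ge32\delta$, and the expression is at most $0$ by the choice of $X$. Comparing with \eqref{low}, we get $X/\delta\ll\kappa E$, that is,
$$M^2\ll\kappa\,\delta^3D\,(nT+DT^2).$$
As $M\ge\rho T/3$ and $n\le\rho TD^{-R}$, the lemma follows on dividing by $T^2$.
\end{proof}

\begin{lemma}\label{count}
Let $\mu\ge0$ be an integer with $3\mu+2\le R$. Suppose that for each $\alpha\in\A$ there is $\theta_\alpha\in\C^\mu$ such that $F_1(\alpha),\ldots,F_R(\alpha)$ are $d$-algebraic over $(K;\theta_\alpha)$. Then
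$$\rho\ll d^{4R}\kappa^{1-1/(R+2)}.$$
\end{lemma}

\begin{proof}
Put $D=\lceil\rho^{1/(R+1)}\rceil$. Let $y$ be $d$-algebraic over $(K;\theta_\alpha)$ by means of $P$, and let $\lambda\ne0$ be the leading coefficient of $P(\theta_\alpha,Y)$. By induction on $j$, the number $\lambda^jy^j$ is a linear combination of $1,y,\ldots,y^{d-1}$ whose coefficients are polynomials in $\theta_\alpha$ over $K$ of degree at most $dj$. For $j<D$ the same holds for $\lambda^Dy^j$, with degree at most $dD$. Therefore the numbers $F^{\bj}(\alpha)$ span a $K$-space of dimension at most
$$\delta=d^R(RdD+1)^\mu\ll d^{R+\mu}D^\mu.$$

If $D^R<32\delta$, then $D\ll d^2$ because $\mu<R/3$. In this case $\rho\le D^{R+1}\ll d^{4R}$. Otherwise Lemma~\ref{main} gives
$$\rho^2\ll\kappa\,\delta^3D^2\ll\kappa\,d^{4R}D^{3\mu+2}\ll\kappa\,d^{4R}\rho^{R/(R+1)},$$
which implies the assertion.
\end{proof}

\begin{lemma}\label{pig}
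Let $H\subset\E$ be a subgroup of order $N$, and let $Z\subset H$ satisfy $|Z|\ge2r^2|S'|$. Then there are separated $\beta_1,\ldots,\beta_r\in H$ such that
$$\big|\{\alpha\in H:\ \alpha\beta_p\in Z\ \text{for all } p\}\big|\ge\frac N2\Big(\frac{|Z|}N\Big)^r.$$
\end{lemma}

\begin{proof}
At most $r^2|S'||Z|^{r-1}\le|Z|^r/2$ of the tuples in $Z^r$ fail to be separated. Separation is invariant under translation. So for each $\alpha\in H$ at least $|Z|^r/2$ separated tuples $\beta\in H^r$ satisfy $\alpha\beta\in Z^r$. Summing over $\alpha$ and averaging over the at most $N^r$ separated tuples gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Replace $K$ by $K(\sqrt{-1})$. This can only enlarge the exceptional set, and we still have $\kappa\ll N$. Let $Z$ be the set of exceptional points outside $S$. We may assume that $|Z|\ge2r^2|S'|$. Take the points $\beta_p$ from Lemma~\ref{pig}, let $\A$ be the set counted there, and take all $c_p=1$.

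For $\alpha\in\A$, the complex number $\alpha\beta_p$ is $\gamma$ or $q\gamma$ with $\gamma\in Z$. By \eqref{eq}, $f_i(q\gamma)$ is the image of $f_i(\gamma)$ under an invertible affine map over $K$. Such a map preserves the property of being $d$-algebraic. Hence Lemma~\ref{count} applies, with $\theta_\alpha$ made up of $\theta$ and the $r$ vectors $\eta$ belonging to the points $\alpha\beta_p$. Indeed, here $\mu=m+re$ and
$$3\mu+2=r(1+3e)\le rk=R.$$
We conclude that
$$N\Big(\frac{|Z|}N\Big)^r\ll d^{4rk}N^{1-1/(rk+2)},$$
and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{Th2}}\label{sec3}

Take $K_0=\Q(q)$ and $H=\{1\}\cup\{q^x:x\in X_N\}$, so that $K_0(H)=K_N$. Put
$$f_s(z)=\sum_{n=0}^\infty\frac{zq^n}{(1-zq^n)^s}.$$
Then $f_s(q^x)=\zeta_q(s,x)$ and $f_s(qz)=f_s(z)-z/(1-z)^s$. So any finite set of these functions is an admissible system of type (II), with $z_0=1$.

The function $\Gamma_q$ needs an extra argument, because adjoining the numbers $(1-q)^x$ to $K_N$ could raise its degree to about $N^2$.

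\begin{lemma}\label{Gam}
Let $\phi$ be $\Gamma_q$ or $\zeta_q(s,\cdot)$, and let $\theta\in\C^m$. The number of $x\in X_N$ for which $\phi(x)$ is $d$-algebraic over $(K_N;\theta)$ is
$$O\big(d^4N^{1-1/((3m+5)(3m+7))}\big),$$
uniformly in $N$, $d$ and $\theta$.
\end{lemma}

\begin{proof}
For $\zeta_q(s,\cdot)$, Theorem~\ref{Th1} gives a stronger bound. For $\Gamma_q$, take $f(z)=(z;q)_\infty$. Since $f(qz)=f(z)/(1-z)$, this function is admissible of type (I), with $S=\{1\}$.

Let $Z$ be the set of points $q^x$ to be counted, and put $r=3m+5$. As before, we may apply Lemma~\ref{pig}. It gives separated points $\beta_p=q^{x_p}$ and a set $\A$ with $|\A|\ge\frac N2(|Z|/N)^r$. This time choose
$$c_p=\frac{(1-q)^{x_p-1}}{(q;q)_\infty}.$$
For $\alpha=q^x\in\A$ we then have
$$F_p(\alpha)=\frac{u_\alpha}{\Gamma_q(x+x_p)},\qquad\text{where } u_\alpha=(1-q)^{-x}$$
does not depend on $p$.

In view of $\Gamma_q(y+1)=\Gamma_q(y)(1-q^y)/(1-q)$, each $\Gamma_q(x+x_p)$ is $d$-algebraic over $(K_N;\theta)$, say by means of $P(X,Y)$. The polynomial $Y^dP(X,U/Y)$ shows that $F_p(\alpha)$ is $2d$-algebraic over $(K_N;\theta,u_\alpha)$. Now apply Lemma~\ref{count} with $K=K_N(\sqrt{-1})$, $\mu=m+1$ and $R=r=3\mu+2$. It gives
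$$N\Big(\frac{|Z|}N\Big)^r\ll d^{4r}N^{1-1/(r+2)},$$
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
(i) For $\zeta_q(s,x)$, use Theorem~\ref{Th1} with $k=1$ and $m=e=0$. For $\Gamma_q(x)$, use Lemma~\ref{Gam} with $m=0$.

(ii) Suppose that $\phi_1(x_1),\ldots,\phi_m(x_m)$ are not $d$-independent. Let $i$ be the least index such that the first $i$ of them satisfy a nontrivial relation $P=0$ of degree at most $d$. Put $\theta=(\phi_1(x_1),\ldots,\phi_{i-1}(x_{i-1}))$. By the minimality of $i$, the polynomial $P(\theta,Y)$ is nonzero. So $\phi_i(x_i)$ is $d$-algebraic over $(K_N;\theta)$. Once $i$ and the other coordinates are given, Lemma~\ref{Gam} leaves
$$O\big(d^4N^{1-1/((3i+2)(3i+4))}\big)$$
choices for $x_i$. Summing over $i$ and the other coordinates proves (ii).

(iii) Let $e$ be the largest integer less than $k/3$. Suppose that a maximal $d$-independent subfamily of $\zeta_q(1,x),\ldots,\zeta_q(k,x)$ has at most $e$ members. Pad it with zeros to a vector $\eta\in\C^e$. As in (ii), all $k$ values are $d$-algebraic over $(K_N;\eta)$. The assertion now follows from Theorem~\ref{Th1} with $m=0$ and $r=2$.
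\end{proof}

\section{Proof of Theorem~\ref{Th3}}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{Th3}]
The three functions are meromorphic on $\C^*$. Shifting the index of summation gives
$$L(qz)=-\frac{L(z)}{q^2z}+\frac1{q^2z(1-qz^2)}
\qquad\text{and}\qquad
\Theta(qz)=\frac{\Theta(z)}z-\frac1z.$$
In the same way,
\begin{align*}
g_3(qz)+z^3g_3(z)&=-\frac1{(q;q)_\infty}\sum_{n\in\Z}(-1)^nq^{3n(n-1)/2}(1+zq^n+z^2q^{2n})\\
&=-z-z^2.
\end{align*}
Here the constant term vanishes by the symmetry $n\mapsto1-n$, and the other two terms are evaluated by Euler's pentagonal number theorem.

Each equation has the shape required in case (III), so it remains to exclude rational solutions. For $L$, the inhomogeneous term has exactly one pole in the orbit of $q^{-1/2}$. By $(*)$ there is no rational solution.

For $\Theta$ and $g_3$, observation $(*)$ shows that a rational solution $y$ would be a nonzero Laurent polynomial. The highest and lowest exponents in $y(qz)-a(z)y(z)$ would then differ by at least $|\ell|$, which is $1$ for $\Theta$ and $3$ for $g_3$. In the inhomogeneous terms $-1/z$ and $-z-z^2$ they differ by $0$ and $1$, respectively.

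Thus all three functions are admissible. The last assertion is Theorem~\ref{Th1} with $k=1$, $m=e=0$ and $H$ the group of $N$-th roots of unity.
\end{proof}

\begin{remark}
For real $q\in(0,1)$, the choice $H=\{1\}\cup\{q^x:x\in X_N\}$ gives the same bound for the values $L(q^x)$. Hence the shifted $q$-Leibniz series
$$\sum_{n=0}^\infty\frac{(-1)^nq^{n(n+3)/2+nx}}{1-q^{2n+2x+1}}$$
is irrational for all but $O(N^{7/8})$ points $x\in X_N$.
\end{remark}

\end{document}
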